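# Tail Asymptotics of Collision Times for Heavy-Tailed Ordered Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that $k$ independent random walks with a common heavy-tailed step distribution keep their order for $n$ steps. Denisov and Wachtel found its asymptotics when the tail index $\alpha$ lies in $(k-2,k-1)$, where one walker escapes by a big jump, and they conjectured the answer for heavier tails. We prove their conjecture. For every regularly varying tail with $\alpha>2$ and any number of escaping walkers, we obtain exact asymptotics and the conditional limit law. Integer values of $\alpha$ are included, and they can produce a logarithmic correction. The proof prunes big jumps recursively, at a threshold that follows the current scale of the system.

**Contents.** 1. Introduction · 2. Brownian Motion in the Weyl Chamber · 3. Tail Asymptotics of $\tau$ · 4. Proofs of the Main Result and Three Key Propositions · A. Proofs of Technical Lemmas · B. Theorem Tree

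## 1 Introduction

Particles that are forbidden to collide arise in random matrix theory [7], in models of wetting and melting [9], and in tandem queues [13]. The basic question about such a system is how likely it is to avoid a collision for a long time.

Let $(X_{i,t})$ be i.i.d. copies of a random variable $X$ with mean zero and variance one. For $x$ in the Weyl chamber $W=\{z\in\mathbb R^k:z_1<\dots<z_k\}$, set
$$
Z_i(t)=x_i+\sum_{s=1}^tX_{i,s},\qquad \tau=\tau_x=\inf\{t\ge1:Z(t)\notin W\}.
$$
For Brownian motions, the probability of no collision by time $n$ is of order $n^{-k(k-1)/4}$ [11]. Eichelsbacher and König [8] extended this to random walks with sufficiently many moments. Denisov and Wachtel [3] showed that $\mathbf E|X|^{k-1}<\infty$ suffices when $k\ge4$.

This condition depends on $k$, so any power-law step distribution violates it once there are enough walkers. Denisov and Wachtel [4] treated the first range in which it fails, namely $\mathbf P(|X|>t)\sim ct^{-\alpha}$ with $k-2<\alpha<k-1$. There, one extreme walker jumps a distance of order $\sqrt n$ and the others behave as before. For heavier tails they conjectured that $j$ walkers escape when $k-j-1<\alpha<k-j$, and that
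$$
\mathbf P(\tau_x>n)\sim U(x)\,n^{-\alpha j/2-(k-j)(k-j-1)/4}.\tag{1.1}
$$
To our knowledge, no case with $j\ge2$ has been settled.

In this paper we prove (1.1) for all $j$ and $\alpha>2$. We also (i) allow general regularly varying tails, (ii) treat the integer values of $\alpha$, and (iii) identify $U$ and the limit law of the walkers given $\tau>n$.

The available methods do not directly give these results, for the following reasons.

- *Determinantal identities.* The Karlin–McGregor formula [12] is exact for continuous paths. Its version for random walks [8] has a correction term that involves the position at time $\tau$. Heavy tails make this term large.

- *Harmonic functions and Brownian coupling.* The method of [3], extended to cones in [5, 6], compares the walk with a harmonic function of polynomial growth. In our regime that function is not integrable after one step. The argument of [4] applies the light-tailed theory to the $k-1$ walkers left after one jump, which requires $\mathbf E|X|^{k-2}<\infty$.

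- *Principles of several big jumps.* Results such as [10, 14] concern deviations on the scale of the law of large numbers, where the system behaves typically between jumps. Here the jumps are on the diffusive scale, and the survival of the walkers that do not jump is itself a rare event.

Our approach adapts an idea that Blanchet, Laeven, Wang and Zwart [1] developed for heavy-tailed branching processes. They remove all jumps above a threshold, show that the pruned object concentrates at every polynomial rate, and repeat with a threshold proportional to the scale just reached. The tail is then a sum over the possible *types* of big-jump configurations, and a discrete optimization selects the relevant ones. We apply this scheme in time. Over a block of at most $y^2$ steps, we split the displacement of each walker as
$$
S=S^{\le}(y)+S^{>}(y),\tag{1.2}
$$
according to whether a step is at most $y$ in absolute value. All moments of $S^\le(y)/y$ are bounded. The additional ingredient is a weight function that accounts for the jumps in $S^>(y)$ and can be carried from one scale to the next.

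It follows that the walk can be replaced by Brownian motion after a large fixed number of steps (Theorem 3.3). Summing over the types of big jumps in those first steps gives the main result, Theorem 3.2. The decay exponent is
$$
\min_{0\le j<k}\Big\{\frac{\alpha j}{2}+\frac{(k-j)(k-j-1)}{4}\Big\}=\frac12\sum_{l=1}^{k-1}(l\wedge\alpha).
$$
Two other ingredients have precedents. Multiscale comparison with Brownian motion in cones goes back to Varopoulos [16], and we use strong approximation in the spirit of [3].

Section 2 collects facts about Brownian motion in $W$. Section 3 states the results and outlines the argument. Section 4 contains the proofs, with three technical lemmas proved in Appendix A.

## 2 Brownian Motion in the Weyl Chamber

Write $[k]=\{1,\dots,k\}$, $d_r=r(r-1)/2$ and $|z|=\max_i|z_i|$. Let $|z|_{(0)}\le\dots\le|z|_{(k-1)}$ be the ordered absolute values of the coordinates of $z$. For $I\subseteq[k]$, put
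$$
\Delta_I(z)=\prod_{i<i',\ i,i'\in I}(z_{i'}-z_i).
$$
A *ranking* is a bijection $\sigma:[k]\to\{0,\dots,k-1\}$, and $\sum_\sigma$ runs over all rankings. We use $0^0=1$. Unless stated otherwise, constants $C$ depend only on $k$, the law of $X$, the exponent $\gamma$ of Assumption 1 below, and any subscripts. For $0\le\rho\le1$, define
$$
G_\rho(w)=\prod_{l=0}^{k-1}\big(1\wedge(\rho+|w|_{(l)})\big)^l .
$$

### 2.1 The Karlin–McGregor Formula

Let $g_t$ be the centered normal density with variance $t$, and let $g=g_1$. For bounded measurable $\varphi$ and $w\in\mathbb R^k$, set
$$
u^\varphi_t(w)=\int_W\varphi(v)\det\big[g_t(w_i-v_{i'})\big]_{i,i'\in[k]}\,dv .
$$
Let $B$ be a standard Brownian motion in $\mathbb R^k$, and let $\tau^B_w$ be the exit time of $w+B$ from $W$. By [12],
$$
u_t^\varphi(w)=\mathbf E[\varphi(w+B_t);\tau_w^B>t],\qquad w\in W.
$$
The function $u^\varphi_t$ is smooth and antisymmetric on $\mathbb R^k$. Derivatives of $g_t$ are integrable. Hence, for $|\varphi|\le1$, each partial derivative of $u_t^\varphi$ in $(t,w)$ is bounded on $[1/2,1]\times\mathbb R^k$, uniformly in $\varphi$.

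**Lemma 2.1.** *Let $f$ be smooth and antisymmetric on $\mathbb R^k$, with all partial derivatives of orders $0,\dots,d_k+1$ bounded by $1$.*

*(i) For each $I=\{i_1<\dots<i_r\}$, we have $f=\Delta_If_I$ with $f_I\in C^1$ and $|f_I|+|\nabla f_I|\le C$. If $w_i=0$ for all $i\in I$, then*
$$
f_I(w)=\Big(\prod_{s=1}^r\frac{\partial_{i_s}^{s-1}}{(s-1)!}\Big)f(w).
$$

*(ii) We have $|f|\le CG_0$, and $|\nabla f|\le C\rho^{-1}G_\rho$ for $0<\rho\le1$.*

### 2.2 Confluent Starting Points

Let $a,b\ge0$ with $r=k-a-b\ge1$, and put $I_{a,b}=\{b+1,\dots,k-a\}$. Let $\Xi_{a,b}$ be the set of $\xi\in\mathbb R^k$ that vanish on $I_{a,b}$ and satisfy
$$
\xi_1<\dots<\xi_b<0<\xi_{k-a+1}<\dots<\xi_k .
$$
For $\xi\in\Xi_{a,b}$, let $K_{a,b}(\xi,v)$ be the determinant of the following $k\times k$ matrix. For $i\notin I_{a,b}$, row $i$ is $(g(\xi_i-v_{i'}))_{i'}$. For $0\le l<r$, row $b+1+l$ is $(g^{(l)}(-v_{i'})/l!)_{i'}$.

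**Lemma 2.2.** *Let $I=I_{a,b}$, $\xi\in\Xi_{a,b}$ and $f=u_1^\varphi$. Then $f_I(\xi)=\int_W\varphi(v)K_{a,b}(\xi,v)\,dv$. Moreover, $K_{a,b}(\xi,\cdot)\ge0$ on $W$, and*
$$
0<\int_WK_{a,b}(\xi,v)\,dv\le C\prod_{i\notin I}(1\wedge|\xi_i|)^r .
$$

## 3 Tail Asymptotics of $\tau$

### 3.1 Main Result

**Assumption 1 (Moments).** $\mathbf EX=0$, $\mathbf EX^2=1$, and $\mathbf E|X|^\gamma<\infty$ for some $\gamma\in(2,3]$.

**Assumption 2 (Heavy Tails).** The function $\bar F(t)=\mathbf P(|X|>t)$ is regularly varying with index $-\alpha$, where $\alpha>2$. Also, $\mathbf P(X>t)/\bar F(t)\to p\in[0,1]$. We put $q=1-p$.

Under Assumption 2, Assumption 1 is only a normalization. Define
$$
m=\min\{l\in\mathbb N:\mathbf E|X|^l=\infty\}\ge3,\qquad j=k-m .
$$
The case $k\le m$ is covered by [3], so our interest is in $j\ge1$. We call the law *critical* if $m=\alpha$. Otherwise $m>\alpha$. With $H(R)=\mathbf E[|X|^m;|X|\le R]$, the rate function is
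$$
\lambda(n)=\begin{cases}n^{-m(m-1)/4}\,\bar F(\sqrt n)^{j},& m>\alpha,\\[2pt] n^{-m(m+1)/4}\,H(\sqrt n)\,\bar F(\sqrt n)^{j-1},& m=\alpha.\end{cases}
$$

Next we define the limiting measures. Let
$$
\nu(ds)=\alpha\,(p\mathbf 1_{s>0}+q\mathbf 1_{s<0})\,|s|^{-\alpha-1}ds.
$$
When $k-a-b>\alpha$, define a measure on $W$ by
$$
\pi_{a,b}(dv)=\Big(\int_{\Xi_{a,b}}K_{a,b}(\xi,v)\prod_{i\notin I_{a,b}}\nu(d\xi_i)\Big)dv .
$$
By Lemma 2.2 this measure is finite, and it is nonzero exactly when $p^aq^b>0$. For $a+b=j$, set
$$
\mu_{a,b}=\begin{cases}\pi_{a,b},&m>\alpha,\\ p\,\pi_{a-1,b}+q\,\pi_{a,b-1},&m=\alpha,\end{cases}
$$
where a term with a negative index is omitted.

**Definition 3.1 (Type).** Let $k=m+a+b$ and $T\in\mathbb Z_+$. A *type* is a vector $\mathbf t=(t_1,\dots,t_k)$ with $t_i=\infty$ on $I_{a,b}$ whose other entries are integers satisfying
$$
1\le t_1\le\dots\le t_b\le T,\qquad 1\le t_k\le\dots\le t_{k-a+1}\le T .
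$$
We write $\mathscr T^T_{a,b}$ for the set of types, and
$$
E_{\mathbf t}=\{Z_i(s)<Z_{i+1}(s)\text{ whenever }1\le i<k,\ 0\le s\le T,\ s<t_i\wedge t_{i+1}\}.
$$

A type records the times at which the lowest $b$ and the highest $a$ walkers leave. The event $E_{\mathbf t}$ says that those who have not yet left stay ordered. For $x\in\mathbb R^{m+a+b}$, define
$$
U^T_{a,b}(x)=\sum_{\mathbf t\in\mathscr T_{a,b}^T}\mathbf E\big[\Delta_{I_{a,b}}(Z(T));E_{\mathbf t}\big].
$$
This vanishes outside the chamber. Let $Z^{[a',b']}$ denote $Z$ with its last $a'$ and first $b'$ coordinates deleted.

**Theorem 3.2.** *Let Assumptions 1 and 2 hold, let $k>m$, and let $x\in W$.*

*(i) For $a+b=j$, the limit $U_{a,b}(x)=\lim_{T\to\infty}U^T_{a,b}(x)$ exists in $(0,\infty)$. Starting from $U_{0,0}=\lim_TU^T_{0,0}$, these limits are given recursively by*
$$
U_{a,b}(x)=\sum_{t\ge1}\ \sum_{\substack{0\le a'\le a,\ 0\le b'\le b\\ a'+b'\ge1}}\mathbf E\Big[U_{a-a',b-b'}\big(Z^{[a',b']}(t)\big);\tau>t-1\Big].\tag{3.1}
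$$

*(ii) As $n\to\infty$, in the sense of weak convergence of finite measures,*
$$
\frac{\mathbf P\big(Z(n)/\sqrt n\in\cdot\,,\ \tau>n\big)}{\lambda(n)}\ \longrightarrow\ \sum_{a+b=j}U_{a,b}(x)\,\mu_{a,b}.
$$
*In particular, $\mathbf P(\tau_x>n)\sim U(x)\lambda(n)$, where $U(x)=\sum_{a+b=j}U_{a,b}(x)\mu_{a,b}(W)\in(0,\infty)$.*

The main step does not use regular variation. For $R\ge1$, let
$$
h_l(R)=\mathbf E\Big[\Big(1\wedge\frac{1+|X|}{R}\Big)^l\Big],\qquad \Lambda(R)=\prod_{l=0}^{k-1}h_l(R).
$$
Let $\mathcal C$ be the class of $\varphi\in C^1(\mathbb R^k)$ with $|\varphi|\le1$ and $|\nabla\varphi|\le1$.

**Theorem 3.3.** *Let Assumption 1 hold and let $k\ge2$. There is $\eta>0$ such that, for all $x\in W$, $\varphi\in\mathcal C$ and integers $n\ge4$ and $1\le T\le\sqrt n$,*
$$
\Big|\mathbf E\Big[\varphi\Big(\frac{Z(n)}{\sqrt n}\Big);\tau>n\Big]-\mathbf E\Big[u^\varphi_1\Big(\frac{Z(T)}{\sqrt n}\Big);\tau>T\Big]\Big|\le C(1+|x|)^{d_k}\,T^{-\eta}\Lambda(\sqrt n).
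$$
*Moreover, $\mathbf P(\tau_x>n)\le C(1+|x|)^{d_k}\Lambda(\sqrt n)$.*

**Remark 1 (Power-Law Tails).** Suppose that $\bar F(t)\sim ct^{-\alpha}$. If $\alpha$ is not an integer, then $m=\lceil\alpha\rceil$ and Theorem 3.2 gives (1.1). The case $j=1$ is the tail asymptotics of [4]. If $\alpha\in\{3,\dots,k-1\}$, the law is critical and $H(\sqrt n)\sim\frac{c\alpha}{2}\log n$. Then
$$
\mathbf P(\tau_x>n)\sim \tfrac{\alpha}{2}\,c^{\,k-\alpha}\,U(x)\;n^{-\alpha(\alpha+1)/4-\alpha(k-\alpha-1)/2}\,\log n .
$$

**Remark 2 (Interpreting the Limit).** The term $(a,b)$ comes from $a$ walkers that jump upwards and $b$ that jump downwards at bounded times. The factor $U_{a,b}(x)$ sums over these times and depends on the whole law of $X$. The measure $\mu_{a,b}$ integrates over the jump sizes and depends only on $k,m,\alpha$ and $p$. In the critical case, one of the $j$ jumps is large but of size $o(\sqrt n)$. That walker rejoins the central group on the diffusive scale.

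**Remark 3 (Scope).** We do not treat $\alpha\le2$. Without Assumption 2, we do not claim a lower bound matching the upper bound in Theorem 3.3.

### 3.2 Proof Strategy

By Lemma 2.1, Brownian motions started at $z$ survive until time $n$ with probability at most $CG_0(z/\sqrt n)$. So the walker of rank $l$ in absolute value contributes a factor $(1\wedge|z_i|/\sqrt n)^l$. Averaging this factor over one step gives essentially $h_l(\sqrt n)$. For $l<\alpha$ the average comes from ordinary steps, and for $l>\alpha$ it comes from big jumps.

We add to the factor of each high rank a term that covers the big jumps still to come. This gives a weight $\Psi_y$ at each scale $y$. Using (1.2), we prove two estimates.

1. The expected weight of the surviving walk at time $t$ grows more slowly than any power of $t$.
2. Replacing the walk by Brownian motion between times $t$ and $2t$ costs a fixed negative power of $t$, relative to that weight.

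The errors are therefore summable over dyadic blocks. What remains is an expectation over finitely many steps, which we evaluate type by type.

## 4 Proofs of the Main Result and Three Key Propositions

### 4.1 Proof of the Main Result

Throughout, $R=\sqrt n$. For $s\ge0$, define
$$
\psi_l(s)=\Big(\frac{s\wedge R}{R}\Big)^l+\mathbf 1_{l\ge3}\,h_l(R)\,(s\wedge R)^\gamma,\qquad 
\Psi_y(z)=\sum_\sigma\prod_{i=1}^k\psi_{\sigma(i)}(y+|z_i|).
$$
Each $\psi_l$ is nondecreasing. Since $\gamma\le3$, for $c\ge1$ we have
$$
\psi_l(cs)\le c^l\psi_l(s),\qquad \psi_l(s+s')\le2^l\big(\psi_l(s)+\psi_l(s')\big).\tag{4.1}
$$
Also $\psi_l(1)\le2h_l(R)$. Hence, for $1\le y\le R$,
$$
G_{y/R}(z/R)\le\Psi_y(z),\qquad \Psi_y(z+w)\le\Big(1+\frac{|w|}y\Big)^{d_k}\Psi_y(z),\qquad \Psi_1(x)\le C(1+|x|)^{d_k}\Lambda(R).\tag{4.2}
$$

Under Assumption 2, dominated convergence and Karamata's theorem [2, Sections 1.5, 1.6 and 8.1] give the following as $R\to\infty$.

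- **(K1)** If $l<m$, then $R^lh_l(R)\to\mathbf E(1+|X|)^l$ and $\bar F(R)=o(h_l(R))$.
- **(K2)** If $l>\alpha$, then $h_l(R)\asymp\bar F(R)$. For fixed $\delta\in(0,1)$ and large $R$, we have $\mathbf E[(1+|X|)^l;|X|\le\delta R]\le C\delta^{l-\alpha}R^l\bar F(R)$.
- **(K3)** If $m=\alpha$, then $H$ is slowly varying and tends to infinity. Also $h_m(R)\asymp R^{-m}H(R)$, $\bar F(R)=o(h_m(R))$, and $\mathbf E[X^m;0<X\le R]/H(R)\to p$.

In particular, $\Lambda(\sqrt n)\asymp\lambda(n)$ when $k>m$.

**Proposition 4.1.** *Under Assumption 1, both bounds of Theorem 3.3 hold with $\Psi_1(x)$ in place of $(1+|x|)^{d_k}\Lambda(\sqrt n)$.*

**Proposition 4.2.** *Under the hypotheses of Theorem 3.2, for fixed $T\ge1$ and $\varphi\in\mathcal C$,*
$$
\lim_{n\to\infty}\frac{\mathbf E[u_1^\varphi(Z(T)/\sqrt n);\tau>T]}{\lambda(n)}=\sum_{a+b=j}U^T_{a,b}(x)\,\mu_{a,b}(\varphi).
$$

**Proposition 4.3.** *Under Assumptions 1 and 2, for all $a,b\ge0$, the function $U^T_{a,b}$ converges pointwise to a limit that is finite and positive on the chamber. The limits satisfy (3.1) when $a+b\ge1$.*

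*Proof of Theorems 3.2 and 3.3.* Theorem 3.3 follows from Proposition 4.1 and (4.2). Theorem 3.2(i) is Proposition 4.3. For part (ii), Theorem 3.3 and Proposition 4.2 give, for each $T$ and $\varphi\in\mathcal C$,
$$
\limsup_{n\to\infty}\Big|\frac{\mathbf E[\varphi(Z(n)/\sqrt n);\tau>n]}{\lambda(n)}-\sum_{a+b=j}U^T_{a,b}(x)\mu_{a,b}(\varphi)\Big|\le C_xT^{-\eta}.
$$
Let $T\to\infty$. The class $\mathcal C$ determines weak convergence of finite measures, which proves the convergence. Finally, $U(x)>0$ because at least one of $\mu_{j,0}$ and $\mu_{0,j}$ is nonzero. ∎

### 4.2 Proof of Proposition 4.1

This subsection uses only Assumption 1. No constant depends on $R$ or on the starting point. Write $S(N)=Z(N)-Z(0)$.

The first lemma says that the Brownian cost of surviving from scale $y$ to scale $Y$ offsets the growth of the weight. Its proof is in Appendix A.

**Lemma 4.4.** *For $1\le y\le Y\le R$ and $z\in\mathbb R^k$, we have $G_{y/Y}(z/Y)\,\Psi_Y(z)\le C\Psi_y(z)$.*

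The next lemma is the pruning step.

**Lemma 4.5.** *Let $1\le y\le R$, $N\le y^2$ and $\epsilon\in(0,1)$. For every $z\in\mathbb R^k$ and every event $A$, possibly on an enlarged probability space,*
$$
\mathbf E[\Psi_y(z+S(N));A]\le C_\epsilon\big(\mathbf P(A)^{1-\epsilon}+y^{2-\gamma}\big)\Psi_y(z).
$$

*Proof.* Write $S_i(N)=S_i^\le+S_i^>$, where $S_i^\le=\sum_{t\le N}X_{i,t}\mathbf 1\{|X_{i,t}|\le y\}$.

Since $\mathbf EX=0$ and $\mathbf EX^2=1$, we have $|\mathbf ES_i^\le|\le N/y\le y$. For $e\ge2$, Rosenthal's inequality bounds the centered $e$-th absolute moment of $S_i^\le$ by $C_e(N^{e/2}+Ny^{e-2})$. Thus
$$
\mathbf E(1+|S_i^\le|/y)^e\le C_e\qquad\text{for all }e\ge0.\tag{4.3}
$$

Let $\mathcal N$ be the number of steps removed from walker $i$. For $e\ge1$,
$$
(|S_i^>|\wedge R)^e\le\mathcal N^{e-1}\sum_{t\le N}(|X_{i,t}|\wedge R)^e\,\mathbf 1\{|X_{i,t}|>y\}.
$$
On $\{|X_{i,t}|>y\}$, the variable $\mathcal N-1$ counts removed steps at the other times. That count is independent of $X_{i,t}$ and binomial with mean at most $N\,\mathbf P(|X|>y)\le1$. Hence
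$$
\mathbf E(|S_i^>|\wedge R)^e\le C_e\,y^2\,\mathbf E[(|X|\wedge R)^e;|X|>y].
$$
For $e\in\{1,2,\gamma\}$, the right side is at most $Cy^{2-\gamma}y^e$. For $e=l\ge3$, it is at most $Cy^{2-\gamma}R^lh_l(R)y^\gamma$. Therefore
$$
\mathbf E\,\psi_l(|S_i^>|)\le Cy^{2-\gamma}\psi_l(y),\qquad 1\le l<k.\tag{4.4}
$$

By (4.1) and $\psi_0\equiv1$,
$$
\psi_l\big(y+|z_i+S_i(N)|\big)\le2^l\Big[(1+|S_i^\le|/y)^l\,\psi_l(y+|z_i|)+\mathbf 1_{l\ge1}\,\psi_l(|S_i^>|)\Big].
$$
Fix a ranking, multiply these bounds over $i$, and expand. One term contains no $S_i^>$. By Hölder's inequality and (4.3), its expectation on $A$ is at most
$$
C_\epsilon\mathbf P(A)^{1-\epsilon}\prod_i\psi_{\sigma(i)}(y+|z_i|).
$$
In every other term we drop $A$ and use the independence of the walkers. By (4.3) and (4.4), its expectation is at most $Cy^{2-\gamma}\prod_i\psi_{\sigma(i)}(y+|z_i|)$. Summing over rankings completes the proof. ∎

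We use the following result of Sakhanenko [15]. For each $N$, a one-dimensional walk $S$ with steps distributed as $X$ can be coupled with a standard Brownian motion $B$ so that
$$
\mathbf P\big(\max_{t\le N}|S(t)-B_t|>\zeta\big)\le C_\gamma N\zeta^{-\gamma}\,\mathbf E|X|^\gamma\qquad\text{for all }\zeta>0.
$$
Put $\kappa=(\gamma-2)/(2\gamma+2)$.

**Lemma 4.6.** *Let $z\in W$ and $N\ge1$.*

*(i) We have $\mathbf P(\tau_z>N)\le C\big(G_0(z/\sqrt N)+N^{-\kappa}\big)$.*

*(ii) Let $1\le y\le R$ and $y^2/4\le N\le y^2$. If $f\in C^1(\mathbb R^k)$ satisfies $|f|\le\Psi_y$ and $|\nabla f|\le\Psi_y/y$, then*
$$
\big|\mathbf E[f(z+S(N));\tau_z>N]-\mathbf E[f(z+B_N);\tau^B_z>N]\big|\le Cy^{-\kappa}\Psi_y(z).
$$

*Proof.* Couple the $k$ coordinates independently and take $\zeta=N^{1/2-\kappa}$, so that $N\zeta^{-\gamma}=N^{-\kappa}$. Let $A$ be the event that at least one of the following occurs:

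- $\sup_{s\le N}|S(\lfloor s\rfloor)-B_s|>2\zeta$;
- for some $i<k$, the minimum over $[0,N]$ of the gap between coordinates $i+1$ and $i$ of $z+B$ lies in $[-4\zeta,4\zeta]$.

The first event has probability at most $CN^{-\kappa}$, by the coupling and a union bound for the Brownian oscillation over unit intervals. Each minimum in the second event has density at most $C/\sqrt N$. Thus $\mathbf P(A)\le CN^{-\kappa}$.

Outside $A$, the events $\{\tau_z>N\}$ and $\{\tau_z^B>N\}$ coincide. Part (i) now follows from Lemma 2.1(ii) applied to $u_1^1$.

For (ii), outside $A$ we have, by (4.2),
$$
|f(z+S(N))-f(z+B_N)|\le C(\zeta/y)\,\Psi_y(z+B_N).
$$
The expectation of the right side is at most $Cy^{-2\kappa}\Psi_y(z)$. On $A$, we bound the walk term by Lemma 4.5 with $\epsilon=1/2$, and the Brownian term by (4.2) and the Cauchy–Schwarz inequality. Together they contribute at most $C(y^{-\kappa}+y^{2-\gamma})\Psi_y(z)$. Since $\gamma-2\ge\kappa$, this proves (ii). ∎

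We now apply the pruning step recursively. For integers $1\le t\le n$, let
$$
\mathcal A(t)=\mathbf E[\Psi_{\sqrt t}(Z(t));\tau>t].
$$

**Lemma 4.7.** *For each $\epsilon\in(0,1)$ and $1\le t\le n$, we have $\mathcal A(t)\le C_\epsilon t^\epsilon\Psi_1(x)$.*

*Proof.* Let $L\ge2$ be a constant to be chosen. Take $t_0\ge L^2$ so large that $t_0^{-\kappa}\le L^{-d_k}$ and $t_0^{1-\gamma/2}\le L^{-d_k}$. For $t_0\le t\le n$, set
$$
t'=\lceil t/L^2\rceil,\qquad y=\sqrt{t'},\qquad Y=\sqrt t,\qquad N=t-t'\in[t/2,t].
$$
Fix $z\in W$ and put $G=G_{y/Y}(z/Y)$. Then $L^{-d_k}\le G\le1$. Lemma 4.6(i) gives $\mathbf P(\tau_z>N)\le CG$.

Apply Lemma 4.5 at scale $Y$ with exponent $\epsilon'=\epsilon/(2d_k)$, and then Lemma 4.4. This gives
$$
\mathbf E[\Psi_Y(z+S(N));\tau_z>N]\le C_\epsilon G^{1-\epsilon'}\Psi_Y(z)\le C_\epsilon' L^{\epsilon/2}\Psi_y(z),
$$
where $C'_\epsilon$ does not depend on $L$. Choose $L$ with $C'_\epsilon\le L^{\epsilon/2}$. The Markov property at time $t'$ gives $\mathcal A(t)\le L^\epsilon\mathcal A(t')$. Since $t/t'\ge L^2/2\ge L$,
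$$
t^{-\epsilon}\mathcal A(t)\le (t')^{-\epsilon}\mathcal A(t').
$$
For $t<t_0$, Lemma 4.5 and (4.1) give $\mathcal A(t)\le Ct_0^{d_k/2}\Psi_1(x)$. Induction on $t$ finishes the proof. ∎

*Proof of Proposition 4.1.* Put $F_t(z)=u^\varphi_{1-t/n}(z/R)$ for $0\le t<n$, and $F_n(z)=\varphi(z/R)$. Let
$$
\mathcal B(t)=\mathbf E[F_t(Z(t));\tau>t].
$$
For $z\in W$ and $t+N\le n$, Brownian scaling and the Markov property give
$$
F_t(z)=\mathbf E[F_{t+N}(z+B_N);\tau_z^B>N].
$$
Hence $|\mathcal B(t+N)-\mathcal B(t)|$ is at most the expectation, over $z=Z(t)$ on $\{\tau>t\}$, of the difference in Lemma 4.6(ii) with $f=F_{t+N}$.

Suppose that $2t\le n/2$, and take $N=t$ and $y=\sqrt t$. Lemma 2.1(ii) with $\rho=y/R$, together with (4.2), gives $|F_{2t}|\le C\Psi_y$ and $|\nabla F_{2t}|\le C\Psi_y/y$. By Lemma 4.6(ii), and Lemma 4.7 with $\epsilon=\kappa/4$,
$$
|\mathcal B(2t)-\mathcal B(t)|\le Ct^{-\kappa/2}\mathcal A(t)\le Ct^{-\kappa/4}\Psi_1(x).
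$$

Starting from $T$, double the time until it reaches some $t_*\in(n/4,n/2]$. For the last block take $N=n-t_*$ and $y=R$. Lemma 4.6(ii) applies to $F_n$ because $\Psi_R\ge1$. Since $\Psi_R\le2^{d_k}\Psi_{\sqrt{t_*}}$, we get
$$
|\mathcal B(n)-\mathcal B(t_*)|\le Ct_*^{-\kappa/4}\Psi_1(x).
$$
Summing over the blocks gives $|\mathcal B(n)-\mathcal B(T)|\le CT^{-\kappa/4}\Psi_1(x)$.

It remains to replace $F_T$ by $F_0$. The function $u^\varphi_{1-T/n}-u^\varphi_1$ is antisymmetric, and its derivatives up to order $d_k+1$ are bounded by $CT/n\le C/T$. By Lemma 2.1(ii), the replacement costs at most
$$
CT^{-1}\mathcal A(T)\le CT^{-\kappa/4}\Psi_1(x).
$$
This proves the first bound, with $\eta=\kappa/4$. For the second, take $T=1$ and $\varphi=1$, and note that $\mathbf E[F_0(Z(1));\tau>1]\le C\mathcal A(1)$. ∎

### 4.3 Proof of Proposition 4.2

In this subsection, constants may also depend on $x$ and $T$. Let $f=u_1^\varphi$. Put $r=m$ if $m>\alpha$, and $r=m+1$ if $m=\alpha$. Every rank $l\ge r$ then satisfies $l>\alpha$. Every rank $l<r$ satisfies $\bar F(R)=o(h_l(R))$.

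Fix $\delta\in(0,1)$. Let $M_i=\max_{t\le T}|X_{i,t}|$ and $J=\{i:M_i>\delta R\}$.

**Step 1: the number of big jumps.** By Lemma 2.1(ii),
$$
|f(Z(T)/R)|\le C\sum_\sigma\prod_i\Big(1\wedge\frac{1+M_i}R\Big)^{\sigma(i)} .
$$
The factors in each product are independent, and a factor of rank $l$ has mean at most $Th_l(R)$.

If $|J|<k-r$, every ranking gives some rank $l\ge r$ to a walker outside $J$. By (K2), this event contributes at most $C\delta^{r-\alpha}\lambda(n)$ for large $n$.

If $|J|>k-r$, every ranking gives some rank $l<r$ to a walker in $J$. Since $\mathbf P(M_i>\delta R)=o(h_l(R))$, this event contributes $o(\lambda(n))$.

We may therefore fix a value of $J$ with $|J|=k-r$. With $I=[k]\setminus J$, Lemma 2.1(i) gives
$$
f(Z(T)/R)=R^{-d_r}\,\Delta_I(Z(T))\,f_I(Z(T)/R).
$$
Expanding the Vandermonde determinant shows that $\mathbf E[|\Delta_I(Z(T))|;M_i\le\delta R\ \forall i\in I]$ is $O(1)$ if $m>\alpha$, and $O(H(R))$ if $m=\alpha$.

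A given walker makes two steps larger than $\delta R$ by time $T$ with probability $O(\bar F(R)^2)$. So, with an error $o(\lambda(n))$, we may replace $\mathbf 1\{M_i>\delta R\}$ for $i\in J$ by
$$
\sum_{t_i=1}^T\mathbf 1\{|X_{i,t_i}|>\delta R\}.
$$

**Step 2: the surviving configurations.** Let $J'$ be a set of $j$ walkers with marked times $t_i\le T$, and put $t_i=\infty$ for $i\notin J'$. Freeze all unmarked steps. Let the marked steps tend to infinity in absolute value, with fixed signs, a fixed order, and pairwise differences tending to infinity.

We claim that eventually $\tau>T$ holds if and only if, for some $a+b=j$, all of the following hold:

- $J'=[k]\setminus I_{a,b}$;
- the marked steps increase with $i$, the first $b$ are negative, and the last $a$ are positive;
- $\mathbf t\in\mathscr T^T_{a,b}$ and $E_{\mathbf t}$ occurs.

To see this, consider walkers $i$ and $i+1$ at a time $s\le T$. If $s<t_i\wedge t_{i+1}$, the requirement that they be ordered is the one in $E_{\mathbf t}$. Otherwise, their order is eventually decided by the marked steps taken so far. The latter requirements at $s=T$ give the first two conditions. At earlier times, they say that no walker jumps upwards before those above it, or downwards before those below it. This is the condition $\mathbf t\in\mathscr T_{a,b}^T$.

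Note that $E_{\mathbf t}$ does not involve the marked steps.

**Step 3: the case $m>\alpha$.** Here $|J|=j$. Condition on the unmarked steps. The marked steps are independent, and $\bar F(R)^{-1}\mathbf P(X/R\in\cdot\,,|X|>\delta R)$ converges weakly to $\nu$ restricted to $\{|s|>\delta\}$. Since $\nu$ has no atoms, Step 2 applies to almost every limiting configuration. Moreover, $Z(T)/R$ tends to the corresponding $\xi$, and $f_I$ is bounded and continuous.

The variable $|\Delta_I(Z(T))|$ is integrable, because it has degree at most $m-1$ in each step. By dominated convergence, the contribution of $\{|J|=j\}$, divided by $\lambda(n)=R^{-d_m}\bar F(R)^j$, converges to
$$
\sum_{a+b=j}U^T_{a,b}(x)\int_{\Xi_{a,b}}f_{I_{a,b}}(\xi)\prod_{i\notin I_{a,b}}\mathbf 1\{|\xi_i|>\delta\}\,\nu(d\xi_i).
$$
Let $\delta\downarrow0$. Lemma 2.2 and Step 1 give the claim.

**Step 4: the case $m=\alpha$.** Here $|I|=m+1$ and $|J|=j-1$. Expanding the Vandermonde determinant along its highest power gives
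$$
\Delta_I(z)=\sum_{i\in I}(-1)^{\#\{i'\in I:\,i'>i\}}\,z_i^m\,\Delta_{I\setminus\{i\}}(z).
$$
The difference $Z_i(T)^m-\sum_{t\le T}X_{i,t}^m$ has degree at most $m-1$ in each step, so it is integrable. The same is true of $\Delta_{I\setminus\{i\}}(Z(T))$, which is independent of it. Replacing $Z_i(T)^m$ by $\sum_tX_{i,t}^m$ therefore costs
$$
O\big(R^{-d_r}\bar F(R)^{j-1}\big)=o(\lambda(n)).
$$

Consider the term containing $X_{i,t_i}^m$, and mark this step as well. Its law, weighted by $|X|^m$, becomes the measure
$$
H(R)^{-1}|s|^m\,\mathbf 1\{|s|\le\delta R\}\,\mathbf P(X\in ds).
$$
By (K3), the total mass tends to $1$ and the mass of $(0,\infty)$ tends to $p$. Also, $|s|\to\infty$ and $|s|/R\to0$ in measure. Thus Step 2 applies with $J'=J\cup\{i\}$, and $Z_i(T)/R\to0$.

The new marked step is smaller in absolute value than the others. Survival therefore forces $I=I_{a,b}$ for some $a+b=j-1$, with one of two alternatives:

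- $i=\max I$ and the step is positive;
- $i=\min I$ and the step is negative.

In both cases, the sign of $X_{i,t_i}^m$ times the sign in the expansion is $+1$. Apply dominated convergence as in Step 3, with dominating variable $C|\Delta_{I\setminus\{i\}}(Z(T))|$, and let $\delta\downarrow0$. The limit is
$$
\sum_{a+b=j-1}\big(p\,U^T_{a+1,b}(x)+q\,U^T_{a,b+1}(x)\big)\,\pi_{a,b}(\varphi)=\sum_{a+b=j}U_{a,b}^T(x)\,\mu_{a,b}(\varphi).
$$
This completes the proof. ∎

### 4.4 Proof of Proposition 4.3

Let $e_l=l$ for $l<m$, and $e_l=\gamma$ for $l\ge m$. For $y\ge1$ and $z\in\mathbb R^k$ with any $k\ge m$, define
$$
\Phi_y(z)=\sum_\sigma\prod_{i=1}^k(y+|z_i|)^{e_{\sigma(i)}} .
$$
Fix $s\ge1$ and let $R\to\infty$. By (K1), and because $R^lh_l(R)\to\infty$ for $l\ge m$, the ratio $\psi_l(s)/h_l(R)$ converges to a limit between $C^{-1}s^{e_l}$ and $Cs^{e_l}$. So $\Psi_y(z)/\Lambda(R)$ converges to a limit comparable to $\Phi_y(z)$. Lemma 4.7 and Fatou's lemma give
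$$
\mathbf E[\Phi_{\sqrt t}(Z(t));\tau>t]\le C_\epsilon t^\epsilon\Phi_1(x),\qquad t\ge1.\tag{4.5}
$$

We need two further bounds. Let $z'$ be obtained from $z$ by deleting at least one coordinate and keeping at least $m$. Let $X'$ be a vector of independent steps of the same dimension as $z'$. Then
$$
\Phi_y(z')\le y^{-\gamma}\Phi_y(z),\qquad \mathbf E\,\Phi_1(z'+X')\le C\Phi_1(z').\tag{4.6}
$$
For the first bound, extend each ranking by giving the highest ranks to the deleted coordinates. The second holds because $\mathbf E|X|^{e_l}<\infty$ for every $l$.

We prove the proposition, together with the bound
$$
0\le U^T_{a,b}(x)\le C\Phi_1(x)\qquad\text{for all }T,\tag{4.7}
$$
by induction on $a+b$.

**The case $a=b=0$.** Here $k=m$ and $\Lambda(R)\asymp R^{-d_m}$. Let $f=u_1^1$ and $c=f_{[m]}(0)$, which is positive by Lemma 2.2. By dominated convergence,
$$
R^{d_m}\,\mathbf E[f(Z(T)/R);\tau>T]\to c\,U^T_{0,0}(x).
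$$
Proposition 4.1 then gives, for $T\ge1$,
$$
\limsup_{n\to\infty}\big|n^{d_m/2}\mathbf P(\tau>n)-c\,U^T_{0,0}(x)\big|\le CT^{-\eta}\Phi_1(x).
$$
It also gives $\limsup_nn^{d_m/2}\mathbf P(\tau>n)\le C\Phi_1(x)$. This proves (4.7), the case $T=0$ being immediate. It also shows that $cU^T_{0,0}(x)$ and $n^{d_m/2}\mathbf P(\tau>n)$ converge to the same limit.

For positivity we use [3, Theorem 1]. It states that, for $m\ge3$ walkers with $\mathbf E|X|^{m-1}<\infty$ and a finite moment of some order greater than $2$, the sequence $n^{d_m/2}\mathbf P(\tau_x>n)$ has a strictly positive limit for every $x$ in the chamber. These hypotheses hold here.

**The inductive step.** Let $a+b\ge1$. Split the types according to $t=\min_it_i$ and the numbers $a',b'$ of upper and lower walkers with $t_i=t$. The Markov property gives
$$
U^T_{a,b}(x)=\sum_{t=1}^T\ \sum_{\substack{0\le a'\le a,\ 0\le b'\le b\\ a'+b'\ge1}}\mathbf E\Big[U^{T-t}_{a-a',b-b'}\big(Z^{[a',b']}(t)\big);\tau>t-1\Big].
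$$
By the induction hypothesis, each integrand converges as $T\to\infty$ and is bounded by $C\Phi_1(Z^{[a',b']}(t))$. For $t\ge2$, (4.6) and (4.5) give
$$
\begin{aligned}
\mathbf E\big[\Phi_1(Z^{[a',b']}(t));\tau>t-1\big]&\le C(t-1)^{-\gamma/2}\,\mathbf E\big[\Phi_{\sqrt{t-1}}(Z(t-1));\tau>t-1\big]\\
&\le C_\epsilon(t-1)^{\epsilon-\gamma/2}\,\Phi_1(x).
\end{aligned}
$$
For $t=1$, the expectation is at most $C\Phi_1(x)$. Choose $\epsilon<\gamma/2-1$, so that these bounds are summable in $t$. This proves (4.7). Dominated convergence gives the existence of the limit and (3.1).

Finally, keeping only the type whose finite entries all equal $1$ shows that
$$
U^T_{a,b}(x)\ge U^T_{0,0}(x_{b+1},\dots,x_{k-a}),\qquad T\ge1.
$$
Hence the limit is positive. ∎

## A Proofs of Technical Lemmas

*Proof of Lemma 2.1.* (i) Let $D_s$ be the divided difference at the nodes $w_{i_1},\dots,w_{i_s}$. By Newton's interpolation formula, evaluation at $w_{i_s}$ is a linear combination of $D_1,\dots,D_s$. The coefficient of $D_s$ is $\prod_{s'<s}(w_{i_s}-w_{i_{s'}})$. This triangular change of basis has determinant $\Delta_I(w)$.

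Applying one linear functional to each variable $i_s$ of $f$ is an alternating multilinear operation, since $f$ is antisymmetric. Therefore
$$
f(w)=\Delta_I(w)\,(D_1\otimes\dots\otimes D_r)f,
$$
where $D_s$ acts on variable $i_s$. By the Hermite–Genocchi formula, $D_s$ is an average of $\partial^{s-1}/(s-1)!$ over convex combinations of its nodes. The weights of the average do not depend on the nodes. All claims in (i) follow.

(ii) Given $w$, take $I=\{i:|w_i|\le1\}$. The factors of $G_\rho(w)$ with $l\ge|I|$ equal $1$. Hence
$$
|\Delta_I(w)|\le\prod_{l<|I|}(2|w|_{(l)})^l\le CG_0(w).
$$
Differentiating $\Delta_I$ removes one factor at a time, so
$$
|\nabla\Delta_I(w)|\le C\rho^{-1}\prod_{i<i',\ i,i'\in I}(\rho+|w_{i'}-w_i|)\le C\rho^{-1}G_\rho(w).
$$
Now apply (i). ∎

*Proof of Lemma 2.2.* The formula for $f_I(\xi)$ follows from Lemma 2.1(i) by differentiating under the integral.

Apply the same lemma to $w\mapsto\det[g(w_i-v_{i'})]$. It shows that $K_{a,b}(\xi,v)$ is the limit of $\det[g(w_i-v_{i'})]/\Delta_I(w)$ as $w\to\xi$ within $W$. For $v\in W$, this ratio is nonnegative by the Karlin–McGregor formula.

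After division by the Gaussian density, the functions defining the rows are polynomials of degrees $0,\dots,r-1$ and exponentials with distinct nonzero rates. These functions are linearly independent. So $K_{a,b}(\xi,\cdot)$ is continuous, antisymmetric and not identically zero. Its integral over $W$ is therefore positive.

For the upper bound, take $\varphi=1$ and $I'=I\cup\{i:|\xi_i|\le1\}$. We have $f_I=(\Delta_{I'}/\Delta_I)f_{I'}$, and the ratio is a polynomial. Its absolute value at $\xi$ is at most $C\prod_{i\in I'\setminus I}|\xi_i|^r$. Since $f_{I'}$ is bounded, the claim follows. ∎

*Proof of Lemma 4.4.* Split each $\psi_l$ into its one or two summands and expand. This writes $\Psi_y(z)$ as a finite linear combination, with nonnegative coefficients that do not depend on $y$ or $z$, of sums
$$
\sum_\sigma\prod_i\big((y+|z_i|)\wedge R\big)^{e_{\sigma(i)}},\qquad\text{where }0\le e_l\le l\text{ for all }l.
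$$
Fix one such exponent vector, and let $e_0^*\le\dots\le e^*_{k-1}$ be its increasing rearrangement. Since $e_0,\dots,e_l$ are all at most $l$, we have $e_l^*\le l$. By the rearrangement inequality, the largest of the $k!$ products is
$$
P_y=\prod_l\big((y+|z|_{(l)})\wedge R\big)^{e_l^*}.
$$
Put $s_l=y+|z|_{(l)}$ and $\theta_l=1\wedge(s_l/Y)$. Then $Y+|z|_{(l)}\le2s_l/\theta_l$. Consequently,
$$
P_Y\le P_y\prod_l(2/\theta_l)^{l}=\frac{2^{d_k}P_y}{G_{y/Y}(z/Y)} .
$$
Summing over the exponent vectors proves the lemma with $C=2^{d_k}k!$. ∎

## B Theorem Tree

- Theorem 3.2
  - Theorem 3.3, from Proposition 4.1
    - Lemma 4.6, from Lemmas 2.1 and 4.5 and [15]
    - Lemma 4.7, from Lemmas 4.4, 4.5 and 4.6(i)
  - Proposition 4.2, from Lemmas 2.1 and 2.2
  - Proposition 4.3, from Proposition 4.1, Lemmas 2.2 and 4.7, and [3]
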